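# Complete Verification of Reactive and Concurrent Programs by Calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reactive contracts allow the behaviour of a stateful process to be calculated from its text. The existing calculus handles a loop only when every iteration communicates, has no laws for hiding or renaming, and comes with no completeness theorem. In this paper, we remove these restrictions. We calculate the contract of an arbitrary while loop, and give sound and complete invariant rules for loops and for general recursion. We determine exactly which contracts have the normal form conjectured by Foster, Ye, Cavalcanti, and Woodcock. Our main theorem presents this normal form finitely for every action whose infinite external choices are guarded by events. Such an action equals a single while loop, however it nests recursion, parallel composition, hiding, and renaming, and the loop can be made free of miracles if the action is. Verification therefore reduces to first-order conditions and one well-foundedness condition. We show that the restriction on external choice is necessary.

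## 1. Introduction

A reactive program alternates between computing with its variables and communicating with its environment. To verify one over unbounded data, we need a description of its behaviour that is both exact and finite. Reactive contracts [2], formulated in the Unifying Theories of Programming (UTP) [3], provide an exact description. A contract states when a program avoids divergence, what it offers while waiting, and how it can terminate.

Foster, Ye, Cavalcanti, and Woodcock [1] turn this theory into a calculus for *Circus* [4]. They express the three parts of a contract using operators $\mathcal I$, $\mathcal E$, and $\Phi$, and give laws for choice and for sequential and parallel composition. Their iteration theorem uses the Kleene star to calculate the contract of a while loop whose body is *productive*, meaning that every iteration performs an event. From it they derive a sound invariant rule.

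Several problems remain. Productivity excludes any loop with a silent branch, and the recursion laws of [2] require guardedness. The parallel laws merge individual traces, so the composition of two loops has an infinite expansion. Hiding and renaming are left as future work, and completeness is not addressed. Finally, [1, §9] conjectures a normal form built from $\mathcal I$, $\mathcal E$, and $\Phi$, possibly subject to further healthiness conditions.

In this paper, we solve these problems. Our results are as follows.

1. We calculate the contract of every while loop, and give a complete invariant rule for it (Theorems 3.2 and 3.4).
2. A contract has the conjectured normal form exactly when it satisfies the healthiness condition **C2** (Theorem 4.1).
3. We give a complete rule for recursion through all the operators, including hiding and renaming, with no guardedness assumption (Theorem 5.4).
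4. Every *finitary* action, that is, one whose external choices are binary or guarded by events, has a normal form generated by a single relation with linearly many $\Phi$ terms. It equals a single while loop (Theorem 6.2), which can be made free of miracles if the action is (Theorem 7.3).
5. The resulting verification strategy is complete, and the restriction to finitary actions in (4) cannot be dropped (Theorems 8.1 and 8.2).

The paper is structured as follows. §2 recalls reactive contracts. §3 treats while loops. §4 characterises the normal form and describes the operators by inference rules. §5 treats general recursion. §6 proves the main theorem, and §7 eliminates miracles from it. §8 proves completeness, identifies its limits, and gives examples. §9 discusses related work and concludes. The proofs have not been mechanised.

## 2. Preliminaries

### 2.1. Reactive Contracts

We fix a state space $\Sigma$ and a set $\mathit{Event}$. Traces are finite sequences of events. We write $tu$ for concatenation and $t\le u$ for the prefix order.

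A *contract* $P=[\,P_1\vdash P_2\mid P_3\,]$ has three parts:

- a precondition $P_1(s,t)$, also written $\mathrm{pre}(P)$, which is prefix closed in the trace $t$;
- a pericondition $P_2(s,t,\mathit{ref}')$;
- a postcondition $P_3(s,t,s')$.

These are the stateful-failure reactive designs of [1, §4]. The refinement $P\sqsubseteq Q$ holds exactly when $P_1$ implies each of $Q_1$, $Q_2\Rightarrow P_2$, and $Q_3\Rightarrow P_3$ [1, §2.3]. This justifies the following representation.

**Definition 2.1 (Observations).** An *outcome* is the symbol $\uparrow$, a set of events $E$, or a final state $s'$. An *observation* is a triple $(s,t,o)$ of a state, a trace, and an outcome. We identify $P$ with the set containing

- every $(s,t,o)$ with $\neg P_1(s,t)$;
- every $(s,t,E)$ with $P_2(s,t,\mathit{Event}\setminus E)$;
- every $(s,t,s')$ with $P_3(s,t,s')$.

Contracts are then precisely the sets in which $(s,t,\uparrow)\in P$ implies $(s,tu,o)\in P$ for all $u$ and $o$. Refinement $P\sqsubseteq Q$ is the inclusion $Q\subseteq P$. The full set is $\mathit{Chaos}$ and the empty set is $\mathit{Miracle}$.

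The pair $(s,t)$, and any observation with this state and trace, is *divergent* in $P$ if $(s,t,\uparrow)\in P$. The pair is *observed* in $P$ if $(s,t,o)\in P$ for some $o$. For a prefix-closed condition $W$, we put
$$P{\upharpoonright}W\;\hat=\;[\,P_1\land W\vdash P_2\mid P_3\,],$$
which adds to $P$ all observations that violate $W$.

We write $o'\le o$ if $o'=o$, or if both are event sets and $o'\subseteq o$. The healthiness condition **C2** requires refusals to be closed under subsets [1, §7.5]. In our notation, $P$ is **C2** if $(s,t,o')\in P$ and $o'\le o$ imply $(s,t,o)\in P$.

### 2.2. Reactive Relations

Let $b$, $u$, and $E$ be expressions on the initial state $s$, and let $\sigma$ be a state update. The operators of [1, §4] are
$$\begin{aligned}
\mathcal I(b,u)&\;\hat=\;\neg\,(b(s)\land u(s)\le t),\\
\mathcal E(b,u,E)&\;\hat=\;b(s)\land t=u(s)\land E(s)\cap \mathit{ref}'=\emptyset,\\
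\Phi(b,\sigma,u)&\;\hat=\;b(s)\land t=u(s)\land s'=\sigma(s).
\end{aligned}$$
The test $[b]$ is $\Phi(b,\mathit{id},\langle\rangle)$. Relational composition concatenates traces, and $T^*$ is the union of the finite powers of $T$. The condition $T\ \mathsf{wp}\ W$ holds at $(s,t)$ if $T(s,u,s')$ and $t=uv$ always imply $W(s',v)$. Contracts compose by the law
$$P\,;Q=[\,P_1\land(P_3\ \mathsf{wp}\ Q_1)\vdash P_2\lor(P_3\,;Q_2)\mid P_3\,;Q_3\,].\tag{1}$$

### 2.3. Fixed Points

Recursion denotes the weakest fixed point $\mu F$ of a monotonic function, which is the greatest fixed point under inclusion. It is the eventual value of the descending *approximants*
$$G^0=\mathit{Chaos},\qquad G^{\alpha+1}=F(G^\alpha),\qquad G^\lambda=\bigcap_{\alpha<\lambda}G^\alpha\quad(\lambda\text{ a limit ordinal}).$$
The loop $\mathbf{while}\ b\ \mathbf{do}\ P$ is $\mu X\bullet (P\,;X)\lhd b\rhd\mathit{Skip}$. If $F$ preserves **C2**, then every approximant is **C2**, so $\mu F$ can be computed among the **C2** contracts.

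## 3. While Loops without Productivity

In this section, we calculate the contract of an arbitrary loop. The star accounts for the finite executions, and we need one further operator for the infinite ones.

**Definition 3.1.** A *path* of a relation $T$ from $s_0$ is a sequence of steps $T(s_i,u_i,s_{i+1})$. A step is *silent* if $u_i=\langle\rangle$.

- $\mathsf Z(T)$ holds at $(s,t)$ if some infinite path from $s$ has $u_0\cdots u_i\le t$ for all $i$.
- $\nabla(T)$ holds at $s$ if some infinite path from $s$ has only silent steps.

**Theorem 3.2 (Loop Calculation).** For every contract $P$, with $T=[b]\,;P_3$,
$$\mathbf{while}\ b\ \mathbf{do}\ P=\big[\,((T^*;[b])\ \mathsf{wp}\ P_1)\land\neg\,\mathsf Z(T)\ \vdash\ T^*;[b]\,;P_2\ \mid\ T^*;[\neg b]\,\big].$$

*Proof.* For a set $X$ of observations, let $T\cdot X$ consist of the triples $(s,uv,o)$ such that $T(s,u,s')$ and $(s',v,o)\in X$ for some $s'$. By (1), the loop is the greatest contract satisfying $X=C\cup T\cdot X$, where
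$$C=[\,b\Rightarrow P_1\vdash[b]\,;P_2\mid[\neg b]\,].$$
Let $L=\bigcup_k T^k\cdot C$, and let $Z$ be the set of observations whose state and trace satisfy $\mathsf Z(T)$. The right-hand side of the theorem is $L\cup Z$.

We have $L=C\cup T\cdot L$. Removing the first step of a path, and cancelling its trace, gives $Z\subseteq T\cdot Z$. By the Knaster–Tarski theorem, $L\cup Z$ is contained in the loop.

Conversely, let $X$ be a solution and let $(s,t,o)\in X\setminus L$. This observation is not in $C$, so $t=u_0v$ with $T(s,u_0,s_1)$ and $(s_1,v,o)\in X$. The latter observation is not in $L$, because $T\cdot L\subseteq L$. Repeating the argument produces a path witnessing $\mathsf Z(T)$ at $(s,t)$. ∎

The proof uses only that traces form a cancellative monoid. It therefore applies to every trace algebra of [2], where $\mathsf Z$ also records Zeno behaviour. For sequences, the new conjunct simplifies.

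**Corollary 3.3.** $\neg\,\mathsf Z(T)=T^*\ \mathsf{wp}\ \mathcal I(\nabla(T),\langle\rangle)$.

*Proof.* A path bounded by a finite sequence is eventually silent. Conversely, a finite path with trace $u\le t$, followed by an infinite silent path, is bounded by $t$. ∎

If $P$ is productive, then $\nabla(T)$ is false and we recover the iteration theorem of [1, §6]. In general, we need a variant, but only for the silent iterations.

**Theorem 3.4 (Complete Invariant Rule).** $S\sqsubseteq\mathbf{while}\ b\ \mathbf{do}\ P$ if, and only if, there are a contract $J$ and an ordinal-valued function $V$ on $\Sigma$ such that

1. $S\sqsubseteq J$;
2. $J\sqsubseteq(P\,;J)\lhd b\rhd\mathit{Skip}$;
3. $J_1(s,\langle\rangle)$, $b(s)$, and $P_3(s,\langle\rangle,s')$ together imply $V(s')<V(s)$.

*Proof.* We use the notation of the previous proof. Condition 2 says that $C\cup T\cdot J\subseteq J$, so $L\subseteq J$. It also shows that $J_1(s,uv)$ and $T(s,u,s')$ imply $J_1(s',v)$.

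Suppose that $J_1$ and $\mathsf Z(T)$ both hold at $(s,t)$. By prefix closure, every state $s_i$ on the witnessing path satisfies $J_1(s_i,\langle\rangle)$. The silent tail of the path then contradicts condition 3. Hence $Z\subseteq J$, and the loop refines $J$.

Conversely, let $J$ be the loop itself. By Corollary 3.3, $J_1(s,\langle\rangle)$ excludes $\nabla(T)(s)$. The silent steps are well-founded outside $\nabla(T)$, and we take $V$ to be their rank function there. ∎

## 4. Normal Forms, Hiding, and Renaming

In this section, we characterise the normal form proposed in [1, §9]. We then describe all the operators in a uniform way.

### 4.1. Normal Forms

**Theorem 4.1 (Normal Form).** A contract can be written as
$$\Big[\,\bigwedge_{i}\mathcal I(b_i,t_i)\ \vdash\ \bigvee_{j}\mathcal E(b_j,t_j,E_j)\ \Big|\ \bigvee_{k}\Phi(b_k,\sigma_k,t_k)\,\Big],$$
for some index sets, if and only if it is **C2**.

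*Proof.* The observations contributed by any single term are closed under enlarging the event set, so every such contract is **C2**. Conversely, let $P$ be **C2**. For each of its observations $(s,t,\uparrow)$, $(s,t,E)$, or $(s,t,s')$, take respectively the term
$$\mathcal I(\mathit{st}=s,\,t),\qquad \mathcal E(\mathit{st}=s,\,t,\,E),\qquad \Phi(\mathit{st}=s,\ \mathit{st}\mapsto s',\ t),$$
where $\mathit{st}$ denotes the initial state. Each term contributes its own observation, and contributes nothing outside $P$. ∎

So no new healthiness condition is needed. This construction, however, merely lists the observations. For calculation we need a finite presentation obtained from the program text, which we give in §6. From now on, contracts other than specifications $S$ are assumed to be **C2**.

### 4.2. Actions and their Rules

A *basic contract* $K$ is a normal form given by finitely many terms, each of which may have bound index variables. Assignments, $\mathit{Miracle}$, and $\mathit{Chaos}$ are examples. *Actions* are the closed finite terms of the grammar
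$$\begin{aligned}A::={}&K\ \mid\ X\ \mid\ \mu X\bullet A\ \mid\ A\,;A\ \mid\ A\lhd b\rhd A\ \mid\ \textstyle\bigsqcap_{i\in I}A\ \mid\ \Box_{i\in I}\,A\\ \mid{}&\ \Box_{i\in I}\,(g\mathbin{\&}e\to A)\ \mid\ A\,[\![\,ns_1\mid cs\mid ns_2\,]\!]\,A\ \mid\ A\setminus H\ \mid\ A[\rho].\end{aligned}$$
Here $H$ is a set of events and $\rho$ is a relation on events. Expressions may mention the index variables in scope. The general external choice $\Box_{i\in I}A$ has $I\neq\emptyset$. We call the guarded form a *prefix choice*. It includes $\mathit{Stop}$ and input over an infinite domain.

A *name* is an occurrence of a subterm, together with values for the index variables in scope. Each name $n$ has an equation that applies one operator to other names. We treat $X$ as a one-branch internal choice leading to its binder, and $\mu X\bullet A$ as one leading to its body. The name of the whole action is $n_0$.

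A *goal* $n(s,t,o)$ *holds* in a family $P$ of contracts if $(s,t,o)\in P(n)$. The following rules relate goals.

| Rule | Equation for $n$ | Premises and side conditions | Conclusion |
|---|---|---|---|
| Bas | $K$ | a term of $K$ with $b(s)$ true and trace $u$ | $n(s,u(s),o)$, with $o$ being $\uparrow$, $E(s)$, or $\sigma(s)$ according to the term |
| Int | $\bigsqcap_i n_i$ | $n_i(s,t,o)$ | $n(s,t,o)$ |
| Cond | $p\lhd b\rhd q$ | $p(s,t,o)$ if $b(s)$, and $q(s,t,o)$ otherwise | $n(s,t,o)$ |
| Seq1 | $p\,;q$ | $p(s,t,o)$, with $o\notin\Sigma$ | $n(s,t,o)$ |
| Seq2 | | $p(s,t,s')$ and $q(s',u,o)$ | $n(s,tu,o)$ |
| Pre1 | $\Box_i(g_i\mathbin{\&}e_i\to n_i)$ | none | $n(s,\langle\rangle,\{e_i(s):g_i(s)\})$ |
| Pre2 | | $n_i(s,t,o)$, with $g_i(s)$ | $n(s,\langle e_i(s)\rangle t,o)$ |
| Ext1 | $\Box_i\,n_i$ | $n_i(s,t,o)$, with $t\ne\langle\rangle$ or $o$ not an event set | $n(s,t,o)$ |
| Ext2 | | $n_i(s,\langle\rangle,E_i)$ for all $i$ | $n(s,\langle\rangle,\bigcup_iE_i)$ |
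| Par | $p$ in parallel with $q$ | $p(s,t_1,o_1)$ and $q(s,t_2,o_2)$, with $t$ a merge of $t_1,t_2$ | $n(s,t,o_1\otimes o_2)$ |
| Ren | $p[\rho]$ | $p(s,t,o)$, with $t,t'$ related pointwise by $\rho$ | $n(s,t',\rho\,o)$ |
| Hid1 | $p\setminus H$ | $p(s,t,o)$, with $o$ not an event set meeting $H$ | $n(s,t\setminus H,o)$ |
| Hid2 | | $p(s,t_i,o_i)$ for all $i\in\mathbb N$, with $t_0<t_1<\cdots$ and each $t_i\setminus H=t$ | $n(s,t,\uparrow)$ |

*By convention, premises that yield $n(s,t,\uparrow)$ also yield $n(s,tu,\uparrow)$ for every $u$.*

A *merge* interleaves two traces, performing the events in $cs$ jointly. The outcome $o_1\otimes o_2$ is $\uparrow$ if either argument is. If both are final states, it takes $ns_1$ from the first, $ns_2$ from the second, and the rest from $s$. Otherwise it is
$$(E_1\cap E_2\cap cs)\cup((E_1\cup E_2)\setminus cs),$$
where $E_j$ is $o_j$, or is $\emptyset$ if $o_j$ is a final state. The outcome $\rho\,o$ is the image of $o$ if $o$ is an event set, and is $o$ otherwise.

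Let $\mathcal F(P)$ be the least family of **C2** contracts containing the conclusion of every rule instance whose premises hold in $P$. The rules from Bas to Par restate, observation by observation, the contract laws of [1, §§2.3, 5, 7]. In particular, the four weakest rely conjuncts of the parallel law say that a divergence of one side, merged with any observed trace of the other, is a divergence. This is the case of Par with outcome $\uparrow$.

The last three rules define renaming and hiding. They are the failures-divergences definitions [5] with state added, and Hid2 records livelock.

By Bekić's lemma [10], nested weakest fixed points equal a single simultaneous one. An action therefore denotes $G(n_0)$, where $G=\mu\mathcal F$.

The rules share one property, on which the rest of the paper depends. For a goal $g$, let $g^\uparrow$ be $g$ with its outcome replaced by $\uparrow$.

**Lemma 4.2 (Strictness).** Suppose that a rule instance concludes $g$, that its premises hold in $P$, and that some premise is divergent in $P$. Then some instance concludes $g^\uparrow$ from premises each of which is either a non-divergent original premise, or $h^\uparrow$ for a divergent original premise $h$. In particular, $g$ is divergent in $\mathcal F(P)$.

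*Proof.* For Ext2 apply Ext1, and for Hid2 apply Hid1, to $h^\uparrow$ for one divergent premise $h$. For Seq2 with a divergent first premise, apply Seq1 and extend the trace. In every other case, keep the rule and replace each divergent premise $h$ by $h^\uparrow$. ∎

## 5. General Recursion

In this section, we show that the approximants of any recursion differ only in their preconditions. We use the analogue for contracts of Roscoe's alternative order on the failures model [6].

**Definition 5.1.** We write $P\preceq Q$ if $P=Q{\upharpoonright}\mathrm{pre}(P)$. Equivalently, $Q\subseteq P$, and every non-divergent observation of $P$ belongs to $Q$. A function is *definite* if it is monotonic for both $\sqsubseteq$ and $\preceq$.

These notions extend componentwise to families, as do the results below.

**Lemma 5.2.** The function $\mathcal F$ is definite. So is every function built from **C2** constants, the operators of §4.2, and $\mu$.

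*Proof.* Monotonicity for $\sqsubseteq$ is clear. Let $P\preceq Q$. By Lemma 4.2, a non-divergent observation of $\mathcal F(P)$ arises from premises that are non-divergent in $P$. These hold in $Q$, so $\mathcal F(P)\preceq\mathcal F(Q)$. Thus each operator is definite, and composition preserves definiteness.

Next, $\preceq$ is preserved by intersections of descending chains. Suppose that $P^\alpha\preceq Q^\alpha$ for all $\alpha<\lambda$. A non-divergent observation of $\bigcap P^\alpha$ is non-divergent in $P^\alpha$ for all sufficiently large $\alpha$. It therefore lies in those $Q^\alpha$, and so in $\bigcap Q^\alpha$.

Finally, let $F(X,Y)$ be definite and let $P\preceq Q$. By transfinite induction, corresponding approximants of $F(\cdot,P)$ and $F(\cdot,Q)$ are related by $\preceq$. Hence so are their weakest fixed points. ∎

**Theorem 5.3 (Recursion Calculation).** Let $F$ be definite, let $Y$ be any fixed point of $F$, and put $W^\alpha=\mathrm{pre}(G^\alpha)$. Then $G^\alpha=Y{\upharpoonright}W^\alpha$ for every $\alpha$. Consequently $\mu F=Y{\upharpoonright}W$, where $W$ is the strongest solution of
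$$W=\mathrm{pre}\big(F(Y{\upharpoonright}W)\big).$$

*Proof.* We have $\mathit{Chaos}\preceq Y$. The relation $G^\alpha\preceq Y$ passes to successors because $F$ is definite and $F(Y)=Y$. It passes to limits by the previous proof. This gives the first claim.

It follows that the $W^\alpha$ are the transfinite iterates, starting from $\mathit{false}$, of the monotonic map $W\mapsto\mathrm{pre}(F(Y{\upharpoonright}W))$. They converge to its strongest fixed point. ∎

Thus all fixed points agree wherever $\mu F$ does not diverge. For a non-divergent pair $(s,t)$, the least $\gamma$ with $W^\gamma(s,t)$ is a successor $\alpha+1$. We call $\alpha$ the *rank* of the pair.

**Theorem 5.4 (Complete Recursion Rule).** Let $F$ be definite. Then $S\sqsubseteq\mu F$ if, and only if, there are a contract $J$ with $S\sqsubseteq J$ and an ordinal-valued function $V(s,t)$, monotonic in $t$, such that
$$J{\upharpoonright}(V\le\alpha)\ \sqsubseteq\ F\big(J{\upharpoonright}(V<\alpha)\big)\qquad\text{for all }\alpha.$$

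*Proof.* For soundness, assume inductively that $\mu F\subseteq J{\upharpoonright}(V\le\beta)$ for all $\beta<\alpha$. Intersecting these gives $\mu F\subseteq J{\upharpoonright}(V<\alpha)$. Applying $F$ and the hypothesis gives $\mu F\subseteq J{\upharpoonright}(V\le\alpha)$. For large enough $\alpha$, the right-hand side is $J$.

For completeness, take $J=\mu F$ and choose $\kappa$ with $G^\kappa=\mu F$. Let $V$ be the rank on non-divergent pairs, and $\kappa$ elsewhere. It is monotonic in $t$ because each $W^\alpha$ is prefix closed. By Theorem 5.3, $J{\upharpoonright}(V<\alpha)=G^\alpha$ for all $\alpha$. The required refinement is therefore $G^{\alpha+1}\sqsubseteq F(G^\alpha)$, which holds by definition. ∎

The variant depends only on the initial state and the trace, and never on refusals or final states.

## 6. Reduction to a Single Loop

In this section, we prove the main theorem. An action is *finitary* if each of its general external choices is binary. Prefix choices and internal choices may be infinite, and recursion is unrestricted. We fix such an action $A$, with $G=\mu\mathcal F$.

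### 6.1. Derivations

Let $\mathcal A$ be the least family of event sets that contains $\emptyset$ and the sets concluded by Bas and Pre1, and is closed under the operations on sets in Ext2, Par, and Ren. Each member is generated by a finite term. We put $\mathcal O=\{\uparrow\}\cup\mathcal A\cup\Sigma$.

We form a system $\mathcal R$ in which every rule has finitely many premises. We restrict outcomes to $\mathcal O$, introduce *auxiliary* goals $n(s,t,\infty)$ for $n=p\setminus H$, and replace Hid2 by two rules.

- **Hid3.** From $n(s,t,\infty)$, conclude $n(s,t\setminus H,\uparrow)$.
- **Hid4.** From $p(s,t,o)$ and $n(s,tu,\infty)$, where $u$ is a non-empty trace over $H$, conclude $n(s,t,\infty)$.

Auxiliary goals occur in no other rule. A *derivation* is a finite or infinite tree of instances of $\mathcal R$. A goal is *derivable* if it has a derivation, and *provable* if it has a finite one.

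**Lemma 6.1.** Let $g=n(s,t,o)$ be a goal that is not auxiliary.

1. If $g$ is derivable, then it holds in $G$.
2. If $g$ is non-divergent in $G$, then every derivation of $g$ is finite.
3. If $g$ holds and is non-divergent in $G$, then $n(s,t,o')$ is provable for some $o'\le o$ in $\mathcal O$.
4. If $o={\uparrow}$ and $g$ holds in $G$, then $g$ is derivable.

*Proof.* (1) Let $D$ be the least family of **C2** contracts containing the derivable non-auxiliary goals. Each of these goals is concluded from derivable premises by one of the original rules. Indeed, a use of Hid3 lies below an infinite branch of uses of Hid4, and together they give an instance of Hid2. Hence $D\subseteq\mathcal F(D)$, and so $D\subseteq G$.

For (2) and (3), we use the following fact.

> $(*)$ If the premises of an instance of an original rule hold in $G$, and its conclusion is non-divergent of rank $\alpha$, then every premise is non-divergent of rank less than $\alpha$.

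To see this, note that the premises hold in $G^\alpha$. If one were divergent in $G^\alpha$, then by Lemma 4.2 the conclusion would be divergent in $G^{\alpha+1}$, contrary to the definition of rank. So all the premises satisfy $W^\alpha$.

(2) We use induction on the rank. If $g$ has a derivation, then it holds by (1), so $o\ne{\uparrow}$. The rule at the root is therefore not Hid3, and it has finitely many premises, none of them auxiliary. They hold by (1) and have smaller rank by $(*)$, so their derivations are finite.

(3) Again we use induction on the rank. Since $G=\mathcal F(G)$, some instance with premises in $G$ concludes $n(s,t,o'')$ with $o''\le o$. It is not Hid2, so it has finitely many premises. By $(*)$ and induction, we may replace them by provable goals with smaller or equal outcomes. Shrinking event sets preserves all side conditions. It can only shrink the outcome of the conclusion, which then lies in $\mathcal O$.

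(4) Let $D$ consist of

- the provable goals;
- the goals with outcome $\uparrow$ that hold in $G$;
- the goals $n(s,t,\infty)$, for $n=p\setminus H$, for which there is a chain $t=t_0<t_1<\cdots$ of extensions by events in $H$, with some $p(s,t_i,o_i)$ provable for every $i$.

It suffices to show that each member of $D$ is concluded in $\mathcal R$ from members of $D$. This is clear for the first and third kinds.

For the second kind, take an instance whose premises hold in $G$. By Lemma 4.2, we may assume that each premise either has outcome $\uparrow$ or is non-divergent. We replace the non-divergent premises by provable ones, using (3). If the rule is Hid2, its premises now witness a goal of the third kind, and we apply Hid3 instead. ∎

Part 2 is the important one. An infinite derivation can only describe behaviour that is already divergent, so a search for derivations introduces no new divergence.

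### 6.2. The Main Theorem

The text of $A$ yields finitely many rule schemas for $\mathcal R$, and their number is linear in the length of $A$. Schema $k$ has parameters $y$, a conclusion $\mathit{con}_k(y)$, a finite list of premises $\mathit{prem}_k(y)$, and a side condition $\mathit{side}_k(y)$. These use only the expressions of $A$ and the fixed operations on traces, sets, and states named in §4.2.

We introduce a variable $\ell$, holding a list of goals, and define
$$R\;\hat=\;\bigvee_k\exists y\bullet\Phi\big(\ell\ne\langle\rangle\land\mathit{head}(\ell)=\mathit{con}_k(y)\land\mathit{side}_k(y),\ \ \ell\mapsto\mathit{tail}(\ell)\,\mathit{prem}_k(y),\ \ \langle\rangle\big).$$
A step of $R$ removes the first goal and appends the premises of a rule that concludes it. Starting from $\ell=\langle n_0(\mathit{st},t,o)\rangle$, let $\mathit{fin}(t,o)$ say that $R^*$ can reach the empty list, and let $\mathit{inf}(t,o)$ say that $\nabla(R)$ holds.

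For a contract $P$ over an extended state space, $\mathbf{var}\ x\bullet P$ chooses the initial value of $x$ arbitrarily and discards its final value.

**Theorem 6.2 (Finite Normal Form).** Every finitary action satisfies
$$A=\Big[\ \bigwedge_t\mathcal I\big(\mathit{fin}(t,\uparrow)\lor\mathit{inf}(t,\uparrow),\,t\big)\ \vdash\bigvee_{t,\,E\in\mathcal A}\mathcal E\big(\mathit{fin}(t,E),t,E\big)\ \Big|\ \bigvee_{t,s'}\Phi\big(\mathit{fin}(t,s'),\mathit{st}\mapsto s',t\big)\Big].$$
Moreover,
$$A=\mathbf{var}\ \ell,r\bullet\mathit{Init}\ ;\ \big(\mathbf{while}\ \ell\ne\langle\rangle\ \mathbf{do}\ [\,\mathit{true}\vdash\mathit{false}\mid R\,]\big)\ ;\ \mathit{Exit},$$
where $\mathit{Init}$ and $\mathit{Exit}$ are the basic contracts
$$\begin{aligned}
\mathit{Init}&=\Big[\,\mathit{true}\vdash\mathit{false}\ \Big|\ \bigvee_{t,\,o\in\mathcal O}\Phi\big(\mathit{true},\ (\ell,r)\mapsto(\langle n_0(\mathit{st},t,o)\rangle,o),\ t\big)\Big],\\
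\mathit{Exit}&=\big[\,\mathcal I(r={\uparrow},\langle\rangle)\vdash\mathcal E(r\in\mathcal A,\langle\rangle,r)\mid\Phi(r\in\Sigma,\ \mathit{st}\mapsto r,\ \langle\rangle)\,\big].
\end{aligned}$$

*Proof.* Traversing a derivation of $g$ breadth first gives a path of $R$ from $\langle g\rangle$. The path reaches the empty list if the derivation is finite, and is infinite otherwise.

Conversely, consider a path that reaches the empty list or is infinite. Every goal placed in the list eventually comes to the front, so the instances used form a derivation. It is finite in the first case and infinite in the second.

Thus $\mathit{fin}$ expresses provability, and $\mathit{fin}\lor\mathit{inf}$ expresses derivability. In the first equation, the right-hand side is contained in $A$ by Lemma 6.1(1). It contains the non-divergent observations of $A$ by part 3 of that lemma, and the divergent ones by part 4.

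By Theorem 3.2 and Corollary 3.3, the loop has the contract
$$[\,\mathcal I(\nabla(R),\langle\rangle)\vdash\mathit{false}\mid R^*;[\ell=\langle\rangle]\,].$$
Composing it with $\mathit{Init}$ and $\mathit{Exit}$ by (1) gives the contract in the first equation, together with a divergence at $t$ whenever $\mathit{inf}(t,o)$ holds for some $o\ne{\uparrow}$. By Lemma 6.1(2), each such $t$ is already a divergence of $A$. ∎

The presentation is also effective in the following sense. A relation is *arithmetical* if it is definable in first-order arithmetic. An action is *arithmetical* if its states, events, and indices are coded by numbers, and all its sets, expressions, renamings, and state merges are arithmetical, uniformly in the index variables.

We code the members of $\mathcal A$ by their generating terms. Each generating operation is positive in its arguments, so membership of an event has a finite certificate that follows the term. Membership is therefore arithmetical, and so are equality of coded sets and disjointness from $H$. Consequently, *if $A$ is arithmetical, then so are $R$ and $\mathit{fin}$.*

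## 7. Programs without Miracles

The loop of Theorem 6.2 guesses an observation and becomes miraculous if the guess is wrong. This suffices for calculation. In this section, we show that miracles can be avoided when the action has none.

A *program* is a finitary action whose basic contracts are all assignments and whose internal choices are all non-empty. Programs can express $\mathit{Stop}$ as an empty prefix choice, and $\mathit{Chaos}$ as $\mu X\bullet X$. We fix a program $A$.

We define inductively when a triple $n(s,t)$ is *reached*.

- Every $n(s,\langle\rangle)$ is reached.
- The rules Int, Cond, Seq1, Pre2, Ext1, Par, Ren, and Hid1 apply, with the outcomes and all side conditions that mention them erased.
- For $n=p\,;q$, if $p(s,t)$ and $q(s',u)$ are reached and $p(s,t,s')$ is provable, then $n(s,tu)$ is reached.

**Lemma 7.1.** Reached traces are prefix closed. If $n(s,t,o)$ is provable, then $o\ne{\uparrow}$ and $n(s,t)$ is reached. If in addition $o$ is an event set containing $e$, then $n(s,t\langle e\rangle)$ is reached.

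*Proof.* Prefix closure follows by induction on the definition. A prefix of a merge, a renamed trace, or a hidden trace is obtained in the same way from prefixes of the arguments.

For the other claims, we use induction on the finite derivation. It contains neither Hid3 nor Hid4, and no premise-free instance has outcome $\uparrow$, so $o\neq{\uparrow}$. The rules Bas, Pre1, and Ext2 conclude about the empty trace, and each remaining rule has a counterpart above. So $n(s,t)$ is reached.

Now let $e\in o$. For Pre1 we use the counterpart of Pre2, and for Ext2 that of Ext1. For Par, either $e\in cs$ and both sides offer it, or $e\notin cs$ and one side does. For Ren, the premise offers an event related to $e$. For Hid1, we have $e\notin H$. All other rules pass on the event set unchanged. ∎

By Theorem 5.3, a non-divergent observation of an approximant $G^\alpha$ is also a non-divergent observation of $G$. Lemmas 6.1(3) and 7.1 then give the following fact.

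> $(\dagger)$ A goal that holds and is non-divergent in $G^\alpha$ is provable after shrinking its outcome, and its trace is reached.

**Lemma 7.2.** The following hold for every $G^\alpha$, and hence for $G$.

1. Every reached trace is observed.
2. Every divergent trace has a prefix that is both reached and divergent.

*Proof.* We use transfinite induction. Both claims hold for $\mathit{Chaos}$.

*Limits.* A reached trace is either divergent at all earlier stages, and so at the limit, or has a non-divergent observation at some earlier stage. In the second case, that observation belongs to $G$, which proves claim 1. For claim 2, a divergent trace has finitely many prefixes. One of them must serve at cofinally many earlier stages, and hence at the limit.

*Successors, claim 1.* Let $n(s,t)$ be reached. An assignment is handled by Bas, and a prefix choice with $t=\langle\rangle$ by Pre1. In every other case, $n(s,t)$ follows from reached premises. This is so even for $t=\langle\rangle$, because choices are non-empty.

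By induction, those premises are observed in $G^\alpha$, and a provable premise holds there too. The corresponding rule applies to these observations, except possibly in three cases.

- For Seq1, the outcome may be a final state $s'$. We then apply Seq2, using an observation of $q$ at $(s',\langle\rangle)$.
- For Ext1, the trace may be empty and the outcome an event set. We take an observation of the other branch at $\langle\rangle$, and apply Ext1 to it or Ext2 to both.
- For Hid1, let $p(s,t_0)$ be the reached premise. If it is divergent, Hid1 applies. Otherwise $(\dagger)$ gives a provable goal $p(s,t_0,o_0)$. Either Hid1 applies to it, or $o_0$ contains some $e\in H$, and then $t_1=t_0\langle e\rangle$ is reached by Lemma 7.1. Repeating this, we either apply Hid1 or obtain the premises of Hid2.

*Successors, claim 2.* Take an instance that concludes $n(s,t,\uparrow)$ from premises in $G^\alpha$. By Lemma 4.2, we may assume that each premise has outcome $\uparrow$ or is non-divergent. We may also discard any extension of the conclusion's trace.

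If the rule is Hid2 with non-divergent premises, then $t$ is reached by $(\dagger)$. A Hid2 instance with a divergent premise can be replaced by Hid1. In any other rule except Par, exactly one premise has outcome $\uparrow$. By induction, we can shorten its trace to a reached divergent prefix. The same rule then yields a reached divergent prefix of $t$, where for Seq2 we apply $(\dagger)$ to the first premise.

For Par, fix a way in which $t$ merges $t_1$ and $t_2$. Each prefix $t'$ of $t$ then merges prefixes $t_1'$ and $t_2'$. Choose the shortest $t'$ for which one of these is divergent. No proper prefix of either $t_j'$ is divergent, and we claim that both are reached.

- If $t_j'$ is divergent, it is reached by the induction hypothesis.
- If $t_j$ is non-divergent, it is reached by $(\dagger)$, and so is its prefix $t_j'$.
- Otherwise, $t_j$ has a reached divergent prefix, which must extend $t_j'$. Again $t_j'$ is reached.

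Both traces are therefore observed in $G^\alpha$, one of them with outcome $\uparrow$. By Par and its counterpart, $t'$ is divergent and reached. ∎

**Theorem 7.3 (Sequential Normal Form).** Every program $A$ equals
$$\mathbf{var}\ x\bullet x:=x_0\ ;\ \mathbf{while}\ b\ \mathbf{do}\ C,$$
where $C$ is a program without recursion, parallel composition, hiding, or renaming. If $A$ is arithmetical, then so is this program.

*Proof.* The local variables are a history $h$, a list of goals $\ell$, and a mode $m$. We use three sets:

- $\mathit{Out}$ contains the $o\in\mathcal O$ for which $n_0(\mathit{st},h,o)$ is provable;
- $\mathit{Next}$ contains the events $e$ for which $n_0(\mathit{st},h\langle e\rangle)$ is reached;
- $\mathit{Succ}$ contains the $R$-successors of $\ell$.

These are defined by finite derivations, and so are arithmetical if $A$ is. We put
$$\mathit{Go}(u)\;\hat=\;(h,\ell,m):=(u,\ \langle n_0(\mathit{st},u,\uparrow)\rangle,\ \mathit{probe}).$$
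The program is $\mathit{Go}(\langle\rangle)\,;\mathbf{while}\ m\ne\mathit{done}\ \mathbf{do}\ C$, where $C$ selects by mode:
$$\begin{aligned}
\mathit{probe}:\quad&\big(\textstyle\bigsqcap_{\ell'\in\mathit{Succ}}\ell:=\ell'\big)\lhd\mathit{Succ}\ne\emptyset\rhd m:=\mathit{try}\\
\mathit{try}:\quad&\big(\Box_{e\in\mathit{Next}}\ e\to\mathit{Go}(h\langle e\rangle)\big)\ \Box\ m:=\mathit{settle}\\
\mathit{settle}:\quad&\Big(\textstyle\bigsqcap_{o\in\mathit{Out}}\big((\mathit{st},m):=(o,\mathit{done})\lhd o\in\Sigma\rhd\Box_{e\in o}\ e\to\mathit{Go}(h\langle e\rangle)\big)\Big)\lhd\mathit{Out}\ne\emptyset\rhd\mathit{Skip}
\end{aligned}$$
An internal choice over a non-empty, state-dependent set abbreviates one over a fixed set, with inadmissible values replaced by a default member. In the arithmetical case, the default is the least member.

We read off the observations of the loop from Theorem 3.2 and Corollary 3.3. Between iterations, $h$ is the trace performed so far, and it is reached by Lemma 7.1.

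*The loop is contained in $A$.* Mode $\mathit{try}$ has no quiescent observation, because its second branch has none. Quiescent and final observations therefore arise only in mode $\mathit{settle}$, from provable goals, and these hold in $G$.

An infinite silent path eventually remains in mode $\mathit{probe}$ or in mode $\mathit{settle}$. In the first case, $n_0(\mathit{st},h,\uparrow)$ is derivable. In the second case, $\mathit{Out}$ is empty although $h$ is observed, by Lemma 7.2(1). Then $h$ is divergent by $(\dagger)$. In both cases $A$ diverges at $h$.

*$A$ is contained in the loop.* Let $(s,t,o)\in A$. If this observation is non-divergent, put $u=t$, which is reached by $(\dagger)$. Otherwise let $u$ be a reached divergent prefix of $t$, given by Lemma 7.2(2).

The loop can follow $u$ event by event through mode $\mathit{try}$, unless a probe along the way runs for ever. In that case it diverges on a prefix of $t$, and so contains $(s,t,o)$. Suppose then that it arrives at $h=u$.

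If $u$ is divergent, then $n_0(s,u,\uparrow)$ is derivable but, by Lemma 7.1, not provable. The probe therefore has an infinite path, and the loop diverges. If $u$ is non-divergent, the probe is finite by Lemma 6.1(2), and mode $\mathit{settle}$ can choose an outcome $o'\le o$. ∎

## 8. Verification Strategy for Reactive Programs

Theorems 3.4 and 5.4 are complete when invariants may be arbitrary contracts. In this section, we show that first-order invariants suffice for finitary actions, and that this is as far as one can go. We then illustrate the rules.

A specification $S$ is *arithmetical* if it is **C2** and its three parts are formulas of arithmetic, with a predicate symbol for $\mathit{ref}'$ in $S_2$. For a coded outcome $o\in\mathcal O$, the statement $(s,t,o)\in S$ is then arithmetical. We write $R(\ell,\ell')$ for a step of $R$.

**Theorem 8.1 (Completeness).** Let $A$ be a finitary arithmetical action and $S$ an arithmetical specification. Then $S\sqsubseteq A$ if, and only if, there are an arithmetical predicate $J$ and an arithmetical well-founded relation $\prec$ such that, for all $s$, $t$, $o\in\mathcal O$, $\ell$, and $\ell'$,

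1. $S_1(s,t)\Rightarrow J(s,t,o,\langle n_0(s,t,o)\rangle)$;
2. $J(s,t,o,\ell)\land R(\ell,\ell')\Rightarrow J(s,t,o,\ell')\land\ell'\prec\ell$;
3. $J(s,t,o,\langle\rangle)\Rightarrow(s,t,o)\in S$.

*Proof.* Assume the conditions. Every observation that violates $S_1$ is in $S$, so let $S_1(s,t)$ hold. Conditions 1 and 2 exclude $\mathit{inf}(t,o)$ at $s$. With condition 3, they show that $\mathit{fin}(t,o)$ implies $(s,t,o)\in S$, which excludes $o={\uparrow}$. By Theorem 6.2, $A$ does not diverge at $(s,t)$. Its observations there lie in $S$, since $S$ is **C2**.

Conversely, assume $S\sqsubseteq A$. Let $J(s,t,o,\ell)$ say that $S_1(s,t)$ holds and $\ell$ is reachable from $\langle n_0(s,t,o)\rangle$ under $R^*$. Let $\ell'\prec\ell$ say that $R(\ell,\ell')$ holds and $J(s,t,o,\ell)$ holds for some $s,t,o$. Both are arithmetical.

Conditions 1 and 2 are immediate, and condition 3 follows from Lemma 6.1(1). An infinite descending chain for $\prec$ would give an infinite derivation of some $n_0(s,t,o)$ with $S_1(s,t)$. That goal is non-divergent because $S\sqsubseteq A$, contradicting Lemma 6.1(2). ∎

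**Theorem 8.2 (Limits of Calculation).**

1. Some arithmetical while loop has a precondition that is not arithmetical. It cannot be expressed from arithmetical relations using the star, composition, $\mathsf{wp}$, and first-order logic.
2. Some divergence-free arithmetical action, with a general external choice indexed by $\mathbb N$, is not equal to any finitary arithmetical action, even with arithmetical local variables.

*Proof.* (1) This is the classical argument for countable nondeterminism [9]. Let $T_k$ be the $k$-th primitive recursive tree on $\mathbb N$, and consider
$$\mathbf{while}\ w\in T_k\ \mathbf{do}\ \textstyle\bigsqcap_{j\in\mathbb N}w:=w\langle j\rangle.$$
By Corollary 3.3, its precondition at $w=\langle\rangle$ says that $T_k$ is well-founded. This property of $k$ is $\Pi^1_1$-complete [18], and so is not arithmetical. Each of the listed operations preserves arithmetical definability.

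(2) Let the state $x$ code a prenex sentence of arithmetic, and let $x[j]$ instantiate its first quantifier with $j$. Define $X$ recursively, using conditionals, by
$$X=\begin{cases}
\mathit{Stop}&x\text{ is quantifier-free and true},\\
\mathit{Skip}&x\text{ is quantifier-free and false},\\
\bigsqcap_{j\in\mathbb N}(x:=x[j]\,;X)&x\text{ begins with }\exists,\\
\Box_{j\in\mathbb N}(x:=x[j]\,;X)&x\text{ begins with }\forall.
\end{cases}$$
By induction on the number of quantifiers, $X$ does not diverge. By the same induction, using Int and Ext2, it has a quiescent observation at $\langle\rangle$ exactly when $x$ is true. By Tarski's theorem on the undefinability of truth [18], this set of states is not arithmetical.

For a divergence-free finitary arithmetical action, Theorem 6.2 defines the corresponding set by $\exists E\in\mathcal A\bullet\mathit{fin}(\langle\rangle,E)$. This is arithmetical, and remains so when local variables are quantified away. ∎

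So $\nabla$ is a necessary addition to the calculus, and Theorem 6.2 does not extend to infinite general external choice. Theorem 5.4 still applies to such actions.

In a concrete proof, it is usually simplest to apply Theorems 3.4 and 5.4 to the original text. Both examples below lie outside the scope of the rules in [1].

**Example 8.3 (Filtering Buffer).** We modify the buffer of [1] so that it silently discards zeros. Its loop has condition $\mathit{true}$, and its body is
$$\mathit{bf}:=\mathit{tail}(\mathit{bf})\ \lhd\ \#\mathit{bf}>0\land\mathit{head}(\mathit{bf})=0\ \rhd\ \left(\begin{array}{l}\mathit{inp}?v\to\mathit{bf}:=\mathit{bf}\,\langle v\rangle\\ \Box\ \ \#\mathit{bf}>0\mathbin{\&}\mathit{out}!\mathit{head}(\mathit{bf})\to\mathit{bf}:=\mathit{tail}(\mathit{bf})\end{array}\right).$$
This body is not productive. Let $\mathit{nz}$ delete the zeros from a sequence, and let $\mathit{inps}$ and $\mathit{outps}$ extract the inputs and outputs of a trace. We apply Theorem 3.4 with $V=\#\mathit{bf}$ and
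$$J=[\,\mathit{true}\vdash\mathit{ref}'\ne\mathit{Event}\ \land\ \mathit{outps}(t)\le\mathit{nz}(\mathit{bf}\ \mathit{inps}(t))\mid\mathit{false}\,].$$
The quiescent observations of the body have the empty trace and accept every input. A silent or input step leaves both sides of the inequality unchanged, and an output step removes the same non-zero value from the front of each. The silent step decreases $V$. Started with an empty buffer, the loop is therefore free of deadlock and divergence, and its outputs form a prefix of its non-zero inputs. ∎

**Example 8.4 (Recursive Spawning).** For $x:\mathbb N$, consider
$$\mu X\bullet\big(x:=x-1\,;(X\mathbin{|||}X)\big)\lhd x>0\rhd(a\to\mathit{Skip}),$$
where $|||$ is interleaving. The recursion is unguarded and passes through parallel composition. We apply Theorem 5.4 with $V=x$ and
$$J=[\,\mathit{true}\vdash(\exists k<2^x\bullet t=\langle a\rangle^k)\land a\notin\mathit{ref}'\mid t=\langle a\rangle^{2^x}\,].$$
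The case $x=0$ is immediate. If $0<x\le\alpha$, both recursive calls start with $V<\alpha$, so neither diverges. By Par, a quiescent observation has fewer than $2^x$ events and accepts $a$, and a final observation has exactly $2^x$ events. ∎

## 9. Conclusion

We have extended the calculus of reactive contracts to unproductive loops, unguarded recursion, hiding, and renaming, with complete proof rules. The normal form proposed in [1] exists exactly for **C2** contracts. For finitary actions it has a finite presentation, using one star and one $\nabla$ over the same relation, and this makes first-order verification conditions complete relative to well-foundedness.

The closest work is that of Foster et al. [1, 2], whose model and contract laws we use throughout. The decomposition of a loop into finite and infinite iteration comes from omega algebra [8], and Guttmann and Möller [7] carry it out for non-reactive designs. Theorem 3.2 is its counterpart for contracts. The order $\preceq$, and its use to compare fixed points, are due to Roscoe [6]. We have adapted them to state and miraculous behaviour. Ordinal variants for unbounded nondeterminism are studied by Apt and Plotkin [9]. Reading one set of rules both inductively and coinductively is a standard technique [11, 19].

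For sequential programs, reduction to one loop is a folk theorem [12], proved algebraically by Kozen [13]. Groote, Ponse, and Usenko [14] linearise a class of guarded parallel specifications with data, up to bisimilarity. Normal forms for recursion-free CSP are well known [5, 15]. The history-indexed program of §7 follows the way in which Roscoe [5] represents an element of the failures-divergences model by a recursion indexed by traces. Here, the data of that recursion are calculated from the program text. More recently, Foster, Hur, and Woodcock [16, 17] have used interaction trees to treat unguarded loops and a restricted hiding operator, for a deterministic fragment of *Circus*.

Our results have limitations. The loop of Theorem 6.2 establishes what can be calculated, but is not intended as an efficient implementation. Our hiding operator is that of the finite-trace model, and so under unbounded nondeterminism it can report a livelock that no single execution exhibits [5]. Apart from Theorem 3.2, we have assumed that traces are sequences. Natural next steps are to mechanise the rules in Isabelle/UTP, and to extend §§5–7 to timed and hybrid traces.
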